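\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\kk{\Bbbk}
\def\SL{\mathrm{SL}}
\def\DR{\mathrm{dR}}
\def\rel{\mathrm{rel}}
\def\hol{\mathrm{hol}}
\def\g{\mathfrak g}
\def\uu{\mathfrak u}
\def\h{\mathfrak h}
\def\cc{\mathfrak c}
\def\sltwo{\mathfrak{sl}_2}
\def\cG{\mathcal G}
\def\cU{\mathcal U}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\Hbar{\overline{\mathcal H}}
\def\Xbar{\overline X}
\def\Pbar{\overline P}
\def\Mbar{\overline{\mathcal M}}
\def\T{\mathsf T}
\def\A{\mathsf A}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\be{\mathbf e}
\def\vv{\vec v}
\def\dbs{\backslash\hspace{-.04in}\backslash}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
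\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Canonical Connection for Relative Completion]{A Canonical Connection for the Relative Completion of a Modular Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every subgroup of finite index in $\SL_2(\Z)$ we construct, without auxiliary choices, an algebraic logarithmic connection whose monodromy is the relative completion. It provides free generators of the de Rham Lie algebra which split the Hodge, weight and relative weight filtrations, and in which the residue at the cusp is exactly quadratic. We obtain a canonical generating series for all multiple modular values.
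\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The multiple modular values of Brown \cite{brown:mmm} are to the relative completion of $\SL_2(\Z)$ what multiple zeta values are to the unipotent fundamental group of $\mathbb P^1-\{0,1,\infty\}$. In genus zero, the KZ connection supplies rational generators, the Hodge and weight filtrations, the local monodromy, and a generating series of all periods. In this paper we construct a connection that does the same for every subgroup $\Gamma$ of finite index in $\SL_2(\Z)$, congruence or not.

Let $\cG^\rel$ be the completion of $\Gamma$ relative to its inclusion in $\SL_2(\Q)$, and let $H$ be the standard $\SL_2$-module. By Hain \cite{hdr}, the Lie algebra $\uu^\rel$ of the prounipotent radical is free, with abelianization
\begin{equation}\label{H1}
H_1(\uu^\rel)=\prod_{n\ge0}H^1(\Gamma,S^nH)^*\otimes S^nH .
\end{equation}
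It has a Hodge filtration $F$ and a weight filtration $W$. At a tangent vector at the cusp it also has a relative weight filtration $M$, attached to the logarithm $N$ of the local monodromy.

For $\Gamma=\SL_2(\Z)$, Luo \cite[\S6]{luo} constructs a logarithmic connection over $\Q$ whose complexification is the Betti bundle of Lie algebras, and deduces a $\Q$-de Rham structure on $\cG^\rel$. He runs Chen's induction \cite{chen} in a \v Cech--de Rham complex. A primitive is chosen at each step, and the filtrations and $N$ are not determined. De Rham structures are known to exist in much greater generality by tannakian and motivic methods \cite{brown:mmm,jacobsen}, and their Hodge filtrations are studied in \cite{kantor,cz}. These results do not single out generators. Brown \cite[\S4]{brown:di} points to the lack of canonical generators and of a canonical grading as a difference from genus zero. Likewise, Luo \cite[\S8]{luo} notes that multiple modular values are not canonically defined beyond the totally holomorphic ones of Manin \cite{manin} and Brown.

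Our construction is as follows. Let $\Xbar$ be the compactified modular curve of $\Gamma$, over a field of definition $\kk\subset\C$ (Section \ref{curve}). One can take $\kk=\Q$ for the groups $\Gamma_0(\ell)$, $\Gamma_1(\ell)$ and $\Gamma(\ell)$. Let $\Sigma_n$ be the set of orders of vanishing at $\infty$ of the cusp forms of weight $n+2$. Let $\uu$ be the completed free Lie algebra on the following copies of $S^nH$, for $n\ge0$. For each $m\in\Sigma_n$ there is one with highest weight vector $\ba_{n,m}$ and one with lowest weight vector $\bb_{n,m}$. There are also as many copies as there are independent Eisenstein series, with highest weight vectors $\be_{n,j}$. Put $\cG=\SL_2\ltimes\exp\uu$, and let $L\in\sltwo$ be the lowering operator. We solve the equation
$$
\frac{\partial w}{\partial t}=q\frac{\partial f}{\partial q}+[L+w,f]
$$
for $\uu$-valued $q$-series $w(t)$ and $f(t)$, where $w$ consists of highest weight vectors and the lowest weight part of $f$ is $\sum q^{-m}\bb_{n,m}$. We ask that $w(0)$ be modular, that $w(1)$ have no pole, and that the $\ba_{n,m}$ and $\be_{n,j}$ be certain Fourier coefficients. There is exactly one solution, and it is given by explicit operations on $q$-expansions (Proposition \ref{solve}). The connections $d+(L+w(0))\,dq/q$ and $d+(L+w(1))\,dq/q$ glue to a principal $\cG$-bundle $\Pbar$ on $\Xbar$ with a logarithmic connection over $\kk$.

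\begin{theorem*}[Theorem \ref{comparison}]
The bundle $\Pbar$ identifies $\cG$ with the de Rham relative completion of $\Gamma$ over $\kk$, based at the unit tangent vector at $\infty$. The bundle of Lie algebras $\Pbar(\uu)\otimes_\kk\C$ is the canonical extension of the Betti bundle.
\end{theorem*}

For $\SL_2(\Z)$ this gives Luo's theorems, with a connection that involves no choice. The next two results are the reason for preferring this connection. To our knowledge they are new already for $\SL_2(\Z)$.

\begin{theorem*}[Theorem \ref{filtrations}]
The filtrations $F$, $W$ and $M$ of Hain's limit mixed Hodge structure are split over $\kk$ by the three gradings in which
$$
\deg\ba_{n,m}=(-1,-1,n-1),\quad \deg\bb_{n,m}=(0,-1,-n-1),\quad \deg\be_{n,j}=(-1,-n-2,-2).
$$
The first two gradings give $F$ and $W$ at every other base point as well.
\end{theorem*}

\begin{theorem*}[Theorem \ref{residue}]
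If $\Gamma$ has one cusp, then
$$
N=L+\sum_{n>0}\be_{n,0}+\sum_{n\ge0}\sum_{m\in\Sigma_n}[\ba_{n,m},\bb_{n,m}]_0 ,
$$
where $[\ ,\ ]_0$ is the $\SL_2$-invariant part of the bracket. In general there is one more linear term, coming from weight two. There are no terms of higher order.
\end{theorem*}

Thus the de Rham group together with $F$, $W$, $M$ and $N$ is completely determined. The leading Eisenstein and cuspidal terms of $N$ for $\SL_2(\Z)$ go back to Brown \cite{brown:mmm}; the point here is that the formula is exact. By `canonical' we mean that only $\Gamma$, the cusp $\infty$ and the parameter $q$ enter. We do not claim that the generators are functorial in $\Gamma$ or are Hecke eigenvectors.

Several ingredients come from elsewhere. The reduction to highest weight vectors is the gauge fixing of Drinfeld and Sokolov \cite{ds}. The parameter $t$ is the Thom--Whitney device for gluing flat connections, cf.\ \cite{hinich}. The de Rham theory of weakly holomorphic forms in length one is in \cite{scholl,brown-hain}, and their iterated primitives were studied by Matthes \cite{matthes}. For unipotent completions, connections with exactly quadratic residue appear in \cite{cee,enriquez,dhs}. Our treatment of $F$ is in the spirit of Hadian's lemma for unipotent connections \cite{hadian}, which is made algorithmic in \cite{beacom} and, in length two with weakly holomorphic forms, in \cite{rendell}.

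In Part \ref{periods} we give a convergent formula for a generating series of all multiple modular values, and the equations it satisfies (Corollary \ref{mmv}). In level one we bound the denominators of the connection, compute its first correction term, and prove an identity for the quasi-periods of $\Delta$ that Luo found numerically.

\part{Background}

\section{The Modular Curve $\Xbar$ and the Bundles $S^n\Hbar$}\label{curve}

In this section, we fix notation and collect the facts on modular forms that we need.

\subsection{The curve and its cusps}
Let $X\to\mathcal M_{1,1}$ be the finite cover whose associated orbifold is $\Gamma\dbs\h$, and let $\Xbar$ be the normalization of $\Mbar_{1,1}$ in $X$.\footnote{Statements about these orbi-curves, such as Serre duality, can be read equivariantly on the curve of a torsion free normal subgroup of finite index with regular cusps.} Let $C$ be the reduced divisor of cusps and $C'=C-\infty$. Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, let $h$ be the least positive integer with $T^h\in\Gamma$, and set
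$$
q=e^{2\pi i\tau},\qquad \xi=q^{1/h},\qquad D=q\frac d{dq},\qquad \vv=\partial/\partial\xi .
$$
We write $[q^m]\varphi$ for the coefficient of $q^m$ in a Laurent series $\varphi$ in $\xi$.

Fix a field $\kk\subset\C$ and a model of $\Xbar\to\Mbar_{1,1}$ over $\kk$ for which the lift $\operatorname{Spec}\C[[\xi]]\to\Xbar$ of the Tate curve is defined over $\kk$. Some number field always works. For $\Gamma_0(\ell)$, $\Gamma_1(\ell)$ and $\Gamma(\ell)$ one can take $\Q$, using level structures modelled on $\mu_\ell$ and $\mu_\ell\times\Z/\ell$.

An element $\pm T^l$ of the stabilizer $\Gamma_\infty$ has $2l\in h\Z$, so it acts on $\xi$ by a sign. Let it act on an $\SL_2$-module $V$ through $\pm1\in\SL_2$. We write $\Lambda(V)$ for the invariants of $\Gamma_\infty$ in $\kk((\xi))\otimes V$. Thus $\Lambda(S^nH)=\Lambda_n\otimes S^nH$, where $\Lambda_n\subset\kk((\xi))$ consists of the series that are $\Gamma_\infty$-invariant in weight $n$.

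\subsection{The Gauss--Manin connection}
Let $H=\kk\T\oplus\kk\A$. The Lie algebra $\sltwo$ has the basis
$$
L=\A\frac\partial{\partial\T},\qquad R=\T\frac\partial{\partial\A},\qquad Y=[R,L].
$$
Let $\Hbar$ be the canonical extension of the relative de Rham cohomology $\cH$ of the universal elliptic curve, and let $\omega=F^1\Hbar$. On the Tate curve, $\Hbar$ has a frame $\T,\A$ over $\Q[[q]]$, with $\T$ the canonical differential, in which
$$
\nabla_0=d+L\,\frac{dq}q ,
$$
see \cite[Appendix 1]{katz}. In this frame, sections of $\cH$ are functions $s:\h\to H_\C$ with
$$
s(\gamma\tau)=J_\gamma(\tau)s(\tau),\qquad
J_\gamma(\tau)=\begin{pmatrix}c\tau+d&c/2\pi i\\0&(c\tau+d)^{-1}\end{pmatrix},\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma .
$$
We have $\omega^2\cong\Omega^1_{\Xbar}(\log C)$. So a modular form $\varphi$ of weight $n+2$ is the same as a section $\varphi\,\T^n\,dq/q$ of $F^nS^n\Hbar\otimes\Omega^1_{\Xbar}(\log C)$. It is defined over $\kk$ exactly when its expansion lies in $\kk((\xi))$.

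\subsection{Modular forms with prescribed coefficients}
Let $M^\flat_{n+2}$ be the space of modular forms of weight $n+2$ over $\kk$ that are holomorphic on $\h$ and along $C'$, and meromorphic at $\infty$. It contains the holomorphic forms $M_{n+2}(\Gamma)$ and the cusp forms $S_{n+2}(\Gamma)$. Let $\Sigma_n$ be the set of $m$ such that some cusp form of weight $n+2$ begins with $q^m$. Let $\Sigma_n^-$ be the set of $m\le0$ with $q^m\in\Lambda_n$, where we omit $m=0$ if $n=0$.

\begin{lemma}\label{ML}
For $n\ge0$, the map
$$
M^\flat_{n+2}\to\Big(\bigoplus_{m\in\Sigma_n^-\cup\Sigma_n}\kk\Big)\oplus H^0(C',\omega^{n+2}),\qquad
\varphi\mapsto\big(([q^m]\varphi)_m,\ \varphi|_{C'}\big)
$$
is an isomorphism.
\end{lemma}

\begin{proof}
Put $C_n=C$ for $n>0$ and $C_0=C'$. The group $H^1(\Xbar,\omega^{n+2}(-C_n))$ is dual to $H^0(\Xbar,\omega^{-n}(C_n-C))$, which vanishes because the degree is negative. So the coefficients indexed by $\Sigma_n^-$ and the restriction to $C'$ can be prescribed. They determine $\varphi$ up to $H^0(\Xbar,\omega^{n+2}(-C_n))$. This space is $S_{n+2}(\Gamma)$, by the residue theorem if $n=0$. Finally, the functionals $[q^m]$ with $m\in\Sigma_n$ form a basis of $S_{n+2}(\Gamma)^*$.
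\end{proof}

For $m\in\Sigma_n^-\cup\Sigma_n$, let $\varphi_{n,m}$ be the form with $[q^m]\varphi_{n,m}=1$ whose other coordinates vanish. In level one these forms are the basis of Duke and Jenkins \cite{dj}.

\subsection{Cohomology}\label{coh}
Consider the complexes
\begin{equation}\label{FDR}
F^pS^n\Hbar\xrightarrow{\ \nabla_0\ }F^{p-1}S^n\Hbar\otimes\Omega^1_{\Xbar}(\log C).
\end{equation}
On graded pieces the differential is $L$, which is bijective for $1\le p\le n$. The remaining pieces are $\omega^{-n}$ in degree $0$, for $p=0$, and $\omega^{n+2}$ in degree $1$, for $p=n+1$. So the first hypercohomology of (\ref{FDR}) is $H^1_\DR(X,S^n\cH)$ for $p\le0$, is $M_{n+2}(\Gamma)$ for $1\le p\le n+1$, and is zero otherwise. There is an exact sequence
\begin{equation}\label{ES}
0\to M_{n+2}(\Gamma)\to H^1_\DR(X,S^n\cH)\to H^1(\Xbar,\omega^{-n})\to0 ,
\end{equation}
whose last term is Serre dual to $S_{n+2}(\Gamma)$, cf.\ \cite{scholl}.

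By Zucker \cite{zucker}, this is the Hodge filtration of a mixed Hodge structure with weights $n+1$ and $2n+2$. The subspace $W_{n+1}$ has dimension $2|\Sigma_n|$ and consists of the classes that vanish near the cusps. It contains the class of any $\varphi\in M^\flat_{n+2}$ whose constant term vanishes at every cusp, because $D+L$ is invertible on the nonconstant Fourier modes.

\section{The Relative Completion and its Mixed Hodge Structure}

In this section, we state the results on relative completion that we use.

Let $\cC$ be the category of connections on $X$ over $\kk$ that are iterated extensions of the $S^n\cH$. The fiber of the canonical extension at $\xi=0$ is a fiber functor. Its automorphism group is the \emph{de Rham relative completion} at $\vv$, see \cite[\S12]{brown:mmm}. By the Riemann--Hilbert correspondence \cite{deligne}, the analogous category $\cC_\C$ over $\C$ is the category of representations of $\cG^\rel_\C$.

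The Lie algebras $\g^\rel_x$ of the completions of the groups $\pi_1(X,x)$ form a local system, with monodromy the adjoint action.

\begin{theorem}[Hain {\cite{rc}, \cite[\S7]{hdr}}]\label{hain}
This local system is an inverse limit of admissible variations of mixed Hodge structure, and the bracket is a morphism. One has $W_0=\g^\rel$, $W_{-1}=\uu^\rel$, and $\Gr^W_0=\mathfrak{sl}(\cH)$ as a variation. The isomorphism (\ref{H1}) is an isomorphism of variations.
\end{theorem}

Admissibility \cite{sz} has the following consequences. The Hodge filtration extends by subbundles to the canonical extension and induces the usual extension on each $\Gr^W_j$. At a cusp, the logarithm of monodromy has a relative weight filtration $M$. This is the unique filtration that it lowers by $2$ and that induces on each $\Gr^W_j$ the monodromy filtration centered at $j$. The fiber at a tangent vector, with $F$ and $M$, is a mixed Hodge structure, and the $W_j$ are substructures.

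\part{De Rham Theory for the Relative Completion of $\Gamma$}

\section{The Canonical Connection}

In this section, we construct the connection and compute its residue. We work over $\kk$.

\subsection{The Lie algebra $\uu$}
For each $n\ge0$ take one copy of $S^nH$ for each of the following symbols:
\begin{itemize}
\item $\ba_{n,m}$ and $\bb_{n,m}$, for $m\in\Sigma_n$;
\item $\be_{n,0}$, if $0\in\Sigma_n^-$ (otherwise we put $\be_{n,0}=0$);
\item $\be_{n,1},\be_{n,2},\dots$, indexed by a basis $\varepsilon_{n,1},\varepsilon_{n,2},\dots$ of $H^0(C',\omega^{n+2})$.
\end{itemize}
The symbols $\ba$ and $\be$ stand for the vector $\T^n$ of their copy, and $\bb$ stands for $\A^n$. The basis $\varepsilon_{n,j}$ is only a matter of notation, since we use only the canonical tensor $\be'_n=\sum_{j\ge1}\varepsilon_{n,j}\otimes\be_{n,j}$.

Give each copy of $S^nH$ the \emph{modular degree} $n+2$. The free Lie algebra on all the copies is finite dimensional in each modular degree. Let $\uu$ be the product of these pieces. Series and polynomials with values in $\uu$ are understood degree by degree. Put $\cU=\exp\uu$, $\cG=\SL_2\ltimes\cU$ and $\g=\sltwo\ltimes\uu$. The Lie algebra $\g$ has three gradings, determined by the table
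\begin{equation}\label{table}
\begin{array}{c|cccccc}
&L&Y&R&\ba_{n,m}&\bb_{n,m}&\be_{n,j}\\ \hline
F&-1&0&1&-1&0&-1\\
W&0&0&0&-1&-1&-n-2\\
M&-2&0&2&n-1&-n-1&-2
\end{array}
\end{equation}
Let $F^p\g$ be the closed span of the elements of $F$-degree at least $p$. Let $W_j\g$ and $M_j\g$ be the closed spans of those of $W$-degree and $M$-degree at most $j$. The $M$-degree is the sum of the $W$-degree and the eigenvalue of $Y$.

Every $\SL_2$-module decomposes as
$$
\ker R\oplus\im L=\ker L\oplus\im R .
$$
Let $\Pi^+$ and $\Pi^-$ be the resulting projections onto $\ker R$ and $\ker L$. Let $K$ be zero on $\ker R$, and on $\im L$ let it be the inverse of $L:\im R\to\im L$. On $S^nH$ it is integration in $\T$:
$$
K(\T^l\A^{n-l})=\frac{\T^{l+1}\A^{n-l-1}}{l+1}\quad(l<n),\qquad K\T^n=0 .
$$
We have $KL=1-\Pi^-$ and $LK=1-\Pi^+$. On $\uu$, the projections preserve the $F$-degree and $K$ raises it by one. Since $K$ is nilpotent in each modular degree, the operator
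$$
B=(1+DK)^{-1}=\sum_{l\ge0}(-DK)^l
$$
is defined on $\Lambda(\uu)$.

Put $\uu^+=\ker R=\prod_n\uu_n^+$, where $Y$ acts by $n$ on $\uu_n^+$. For $x\in\uu$, let $x_n$ be the component of $\Pi^+x$ in $\uu^+_n$. In particular $x_0$ is the invariant part of $x$. A superscript $(r)$ denotes the part of bracket length $r$.

\subsection{A boundary value problem}
Set
$$
\beta=\sum_{n\ge0}\sum_{m\in\Sigma_n}q^{-m}\,\bb_{n,m}\in\Lambda(\uu).
$$
We look for $w\in\Lambda(\uu)[t]$ with $Rw=0$ and $f\in\Lambda(\uu)[t]$ with $\Pi^-f=\beta$, such that
\begin{equation}\label{flow}
\partial_tw=Df+[L+w,f]
\end{equation}
and such that the following conditions hold.
\begin{itemize}
\item[(B1)] For all $n$, we have $w_n(0)\in M^\flat_{n+2}\otimes\uu_n^+$ and $w_n(0)|_{C'}=\be'_n$.
\item[(B2)] The series $w(1)$ has no pole, and $[q^0]w_n(1)=\be_{n,0}$ for $n>0$.
\item[(B3)] For all $n$ and all $m\in\Sigma_n$, we have $\int_0^1[q^m]w_n(t)\,dt=\ba_{n,m}$.
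\end{itemize}

Two applications of Lemma \ref{ML} are needed to write down the solution. First, let $w^\hol\in\prod_nM_{n+2}(\Gamma)\otimes\uu_n^+$ be the unique element, constant in $t$, that satisfies (B1)--(B3). It is linear in the $\ba_{n,m}$ and $\be_{n,j}$, and their coefficients form a basis of $M_{n+2}(\Gamma)$. Second, for $p\in\Lambda(\uu)[t]$ with $Rp=0$, put
$$
Qp=\sum_{n\ge0}\Big(\sum_{m\in\Sigma_n^-}\varphi_{n,m}\cdot[q^m]p_n(1)+\sum_{m\in\Sigma_n}\varphi_{n,m}\int_0^1[q^m]p_n(t)\,dt\Big).
$$

\begin{proposition}\label{solve}
The problem has exactly one solution. It is determined by
\begin{equation}\label{rec}
f=B\big(\beta-K[w,f]\big),\qquad
w=w^\hol+(1-Q)\int_0^t\Pi^+B\big(D\beta+[w,f]\big)\,dt .
\end{equation}
The series $w$ has values in $F^{-1}\uu$, and $f$ has values in $F^0\uu$.
\end{proposition}

\begin{proof}
Put $y=[w,f]$. Since $\ker K\cap\ker\Pi^+=0$, equation (\ref{flow}) is equivalent to its images under $K$ and $\Pi^+$, namely
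$$
0=K(Df+y)+f-\Pi^-f,\qquad \partial_tw=\Pi^+(Df+y).
$$
As $\Pi^-K=0$, the first equation and the condition $\Pi^-f=\beta$ are together equivalent to $(1+DK)f=\beta-Ky$. This is the first formula of (\ref{rec}). It gives $Df+y=B(D\beta+y)$, so the second equation says that $p=w(t)-w(0)$ is the integral in (\ref{rec}). By Lemma \ref{ML}, conditions (B1)--(B3) are then equivalent to $w(0)=w^\hol-Qp$. So the problem is equivalent to (\ref{rec}).

The linear operators in (\ref{rec}) preserve the bracket length, and $y^{(r)}=\sum_{0<s<r}[w^{(s)},f^{(r-s)}]$. Hence (\ref{rec}) has a unique solution, by induction on the length. The last assertion follows from the same induction, since $w^\hol\in F^{-1}$, $\beta\in F^0$ and $KF^{-1}\subset F^0$.
\end{proof}

Expanding (\ref{rec}) writes $w^{(r)}$ and $f^{(r)}$ as sums over the planar binary trees with $r$ leaves. The leaves carry the terms
\begin{equation}\label{one}
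f^{(1)}=\sum_{n,m}\sum_{l=0}^nm^lq^{-m}K^l\bb_{n,m},\qquad
w^{(1)}=w^\hol+\sum_{n,m}m^{n+1}(\varphi_{n,-m}-tq^{-m})K^n\bb_{n,m}.
\end{equation}
Every coefficient of $w$ and $f$ is a polynomial in $t$, in $\xi^{\pm1}$, and in derivatives of elements of the spaces $M^\flat_{n+2}$. In particular it converges for $0<|\xi|<1$.

\subsection{The bundle $\Pbar$}
Let $g(t)\in\exp(\Lambda(\uu)[t])$ be the solution of $\partial_tg=gf$ with $g(0)=1$. Then
\begin{equation}\label{gauge}
L+w(t)=g(t)^{-1}(L+w(0))\,g(t)+g(t)^{-1}Dg(t).
\end{equation}
Indeed, both sides solve $\partial_tZ=Df+[Z,f]$ and they agree at $t=0$. From now on $g$ means $g(1)$.

Let $V$ be a finite dimensional $\cG$-module. As an $\SL_2$-module it defines a bundle with connection $\nabla_0$ on $\Xbar$, a sum of copies of the $S^n\Hbar$. By (B1), the form $w(0)\,dq/q$ is a logarithmic $1$-form on $\Xbar-\infty$ with values in its endomorphisms. So
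$$
\nabla=\nabla_0+w(0)\frac{dq}q
$$
is a logarithmic connection on $\Xbar-\infty$ over $\kk$. Extend the bundle across $\infty$ by the $\Gamma_\infty$-stable lattice $g\cdot V[[\xi]]\subset V((\xi))$. Call the result $\Pbar(V)$, and its restriction to $X$ simply $P(V)$. This is an exact tensor functor, that is, a principal $\cG$-bundle $\Pbar$ with connection.

By (\ref{gauge}), in the frame $g$ we have $\nabla=d+(L+w(1))\,dq/q$. This is logarithmic by (B2), with residue $hN$, where
$$
N=L+[q^0]w(1).
$$
At another cusp $\cc$, in the frame of the Tate curve at $\cc$, the residue is a positive multiple of $L+\sum_n\be'_n(\cc)$. All these residues are nilpotent. Hence $\Pbar(V)$ is the canonical extension of $P(V)$, and the frame $g$ identifies its fiber at $\xi=0$ with $V$.

\begin{remark}
Modulo the ideal of $\g$ generated by the $\bb_{n,m}$, we have $f=0$, $g=1$ and $w=w^\hol$. This is the totally holomorphic connection of Manin and Brown.
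\end{remark}

\subsection{The residue at $\infty$}
Condition (B2) says nothing about the invariant part of $N$. It is condition (B3) that controls it. Let $\kappa_\cc$ be the width of the cusp $\cc$ for the image of $\Gamma$ in $\mathrm{PSL}_2(\Z)$.

\begin{theorem}\label{residue}
We have
$$
N=L+\sum_{n>0}\be_{n,0}-\sum_{\cc\ne\infty}\frac{\kappa_\cc}{\kappa_\infty}\be'_0(\cc)+\sum_{n\ge0}\sum_{m\in\Sigma_n}[\ba_{n,m},\bb_{n,m}]_0 ,
$$
where
\begin{equation}\label{inv}
[\ba_{n,m},\bb_{n,m}]_0=\frac1{n+1}\sum_{l=0}^n(-1)^l\,[L^l\ba_{n,m},K^l\bb_{n,m}].
\end{equation}
In particular $N$ is homogeneous of $F$-degree $-1$ and of $M$-degree $-2$.
\end{theorem}

\begin{proof}
Write $f=\beta+Rz$. Since $Rw=0$, we have $[w,Rz]=R[w,z]$, which has no invariant part. Neither has $[L,f]$. So the invariant part of (\ref{flow}) is
$$
\partial_tw_0=Df_0+[w,\beta]_0 .
$$
The bracket $[w_{n'},\bb_{n,m}]$ has $Y$-eigenvalue $n'-n$, so its invariant part vanishes unless $n'=n$. Take constant terms, which kills $Df_0$, and integrate over $t$. By (B3),
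$$
[q^0]w_0(1)-[q^0]w_0(0)=\sum_{n,m}\Big[\int_0^1[q^m]w_n(t)\,dt,\ \bb_{n,m}\Big]_0=\sum_{n,m}[\ba_{n,m},\bb_{n,m}]_0 .
$$
The residue theorem for $w_0(0)\,dq/q$ gives $\kappa_\infty[q^0]w_0(0)=-\sum_{\cc\ne\infty}\kappa_\cc\be_0'(\cc)$. Together with (B2), this is the formula for $N$.

The sum in (\ref{inv}) is killed by $Y$ and, by telescoping, by $L$. So it is invariant. Each of its $n+1$ terms is congruent to $[\ba_{n,m},\bb_{n,m}]$ modulo $\im L$. This proves (\ref{inv}).
\end{proof}

\section{The $\kk$-de Rham Structure}

In this section, we show that $\Pbar$ is the universal object of $\cC$.

\subsection{The monodromy}
Let $\Psi=1+\sum_{m>0}\Psi_mq^m$ be defined, in the completed enveloping algebra of $\uu$, by
\begin{equation}\label{Psi}
(m+\ad N)\Psi_m=-\sum_{0<m'\le m}\big([q^{m'}]w(1)\big)\Psi_{m-m'} .
\end{equation}
Then $\Psi e^{-2\pi i\tau N}$ is the normalized solution of the regular singular equation defined by $D+L+w(1)$. It converges for $|\xi|<1$, and $\Psi$ is group-like by uniqueness. So
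$$
I(\tau)=g\,\Psi\,e^{-2\pi i\tau N}
$$
is a holomorphic map $\h\to\cG(\C)$ with $(D+L+w(0))I=0$. As $\nabla$ is $\Gamma$-invariant,
\begin{equation}\label{rho}
\rho(\gamma)=I(\gamma\tau)^{-1}J_\gamma(\tau)I(\tau)
\end{equation}
is independent of $\tau$. It is the monodromy homomorphism $\Gamma\to\cG(\C)$ at $\vv$. Its image in $\SL_2$ is
$$
\gamma\mapsto\begin{pmatrix}d&c/2\pi i\\2\pi i\,b&a\end{pmatrix},
$$
which is conjugate to the inclusion. Hence $\rho$ induces a homomorphism $\Theta:\cG^\rel_\C\to\cG_\C$.

\subsection{The comparison}
For each symbol $\mathbf x=\ba_{n,m},\bb_{n,m},\be_{n,j}$, let $\eta_{\mathbf x}\in H^1_\DR(X,S^n\cH)$ be the class of the component of $w^{(1)}(0)\,dq/q$ in the copy of $S^nH$ belonging to $\mathbf x$.

\begin{lemma}\label{basis}
The $\eta_{\mathbf x}$ form a basis of $H^1_\DR(X,S^n\cH)$. The $\eta_\ba$ and $\eta_\be$ form a basis of $F^{n+1}$. The $\eta_\ba$ and $\eta_\bb$ form a basis of $W_{n+1}$.
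\end{lemma}

\begin{proof}
The second assertion holds by the definition of $w^\hol$. By (\ref{flow}), we have $w^{(1)}(1)-w^{(1)}(0)=(D+L)f^{(1)}$. So $w^{(1)}(0)$, $w^{(1)}(1)$ and $f^{(1)}$ form a cocycle of the logarithmic de Rham complex, for the cover of $\Xbar$ by $\Xbar-\infty$ and the formal disc. By (\ref{one}), the image of $\eta_{\bb_{n,m}}$ in $H^1(\Xbar,\omega^{-n})$ is the class of the principal part $q^{-m}$. Under Serre duality this is a nonzero multiple of the functional $[q^m]$ on cusp forms. These functionals form a basis, so (\ref{ES}) gives the first assertion.

The forms $\varphi_{n,\pm m}$ with $m\in\Sigma_n$ have no constant term at any cusp, by the residue theorem if $n=0$. So the $2|\Sigma_n|$ classes $\eta_\ba$, $\eta_\bb$ lie in $W_{n+1}$, and they span it.
\end{proof}

\begin{theorem}\label{comparison}
The homomorphism $\Theta$ is an isomorphism. The functor $P$ is a tensor equivalence from $\cG$-modules over $\kk$ to $\cC$. It identifies $\cG$ with the de Rham relative completion at $\vv$, and $\Theta$ with the comparison isomorphism. The bundle with connection $\Pbar(\uu)\otimes_\kk\C$ is the canonical extension of the flat bundle with fibers $\uu^\rel_x\otimes\C$.
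\end{theorem}

\begin{proof}
Modulo $[\cU,\cU]$, the monodromy of $\nabla$ is given by the cocycles of the classes $\eta_{\mathbf x}$. So, up to sign, the map that $\Theta$ induces from (\ref{H1}) to $H_1(\uu_\C)$ is evaluation on the $\eta_{\mathbf x}$. It is bijective by Lemma \ref{basis}. A map of pronilpotent Lie algebras that is surjective on $H_1$ is surjective, so $\uu^\rel_\C\to\uu_\C$ is surjective. It has a section because $\uu$ is free, and the section is surjective for the same reason. Thus $\Theta$ is an isomorphism.

It follows that $P$ is an equivalence over $\C$. On both sides, $\Hom$ and $\Ext^1$ commute with the extension of scalars from $\kk$ to $\C$, being group cohomology on one side and de Rham cohomology on the other. So $P$ is bijective on $\Hom$ and $\Ext^1$ over $\kk$. Its image contains the $S^n\cH$, hence all of $\cC$. The remaining assertions hold because $\Pbar(V)$ is the canonical extension of $P(V)$, has fiber $V$ at $\xi=0$, and has monodromy $\rho$.
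\end{proof}

\begin{remark}
For $x\in X(\kk)$, the fiber $P_x$ is therefore the de Rham torsor of paths from $\vv$ to $x$. The de Rham relative completion at $x$ is obtained by replacing $H$ by $\cH_x$ in the definition of $\cG$.
\end{remark}

\section{The Hodge and Weight Filtrations}

In this section, we identify the filtrations (\ref{table}) with those of Theorem \ref{hain}. We work over $\C$.

\subsection{Filtered connections}
A \emph{filtered module} is a finite dimensional $\cG$-module $V$ with a finite decreasing filtration such that $F^p\g\cdot F^{p'}V\subset F^{p+p'}V$. The matrices $J_\gamma$ preserve this filtration, and by Proposition \ref{solve} so does $g$. It therefore defines a filtration of $\Pbar(V)$ by subbundles. Griffiths transversality holds because $L+w\in F^{-1}\g$.

Consider logarithmic connections on $\Xbar$ with a filtration by subbundles that satisfies Griffiths transversality. An \emph{extension} of such objects is a short exact sequence that is exact on each $F^p$. Call an object \emph{good} if it is an iterated extension of bundles $S^n\Hbar$ with shifted Hodge filtrations.

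The canonical extension of an admissible variation whose connection lies in $\cC_\C$ is good. Indeed, each $\Gr^W_j$ is semisimple. By the theorem of the fixed part \cite{schmid}, it is a sum of tensor products of the $S^n\cH$ with constant Hodge structures.

\begin{proposition}\label{good}
Every good object is isomorphic to $\Pbar(V)$ for a filtered module $V$.
\end{proposition}

\begin{proof}
For a filtered module $Z$, put
$$
\cE(Z)=\HH^1\big(\Xbar,\ F^0\Pbar(Z)\to F^{-1}\Pbar(Z)\otimes\Omega^1_{\Xbar}(\log C)\big).
$$
Extensions split locally as filtered bundles. So extensions of $\Pbar(V'')$ by $\Pbar(V')$ are classified by $\cE(\Hom(V'',V'))$.

Let $\cD(Z)$ be the space of filtered $\SL_2$-maps $\delta$ from the sum of the generating copies of the $S^nH$ to $Z$. To give $\delta$ is to give highest weight vectors $\delta(\ba_{n,m}),\delta(\be_{n,j})\in F^{-1}Z$ of weight $n$, and lowest weight vectors $\delta(\bb_{n,m})\in F^0Z$ of weight $-n$. As $\uu$ is free, letting a generator $x$ act by $(z,\lambda)\mapsto(xz+\lambda\delta(x),0)$ makes $Z\oplus\C$ a filtered module $Z_\delta$. The class of $\Pbar(Z_\delta)$ defines a map
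$$
\kappa_Z:\cD(Z)\to\cE(Z).
$$
It is linear and natural in $Z$, since $\Pbar$ respects Baer sums and pushouts. We claim that it is surjective.

Suppose first that $Z$ is irreducible, so that $Z=S^nH$. Its filtration is preserved by $Y$, raised by at least one by $R$, and lowered by at most one by $L$. So it is the Hodge filtration shifted by some $p$. By Section \ref{coh}, $\cE(Z)=F^pH^1_\DR(X,S^n\cH)$. The vectors $\delta(\ba_{n,m})$ and $\delta(\be_{n,j})$ can be nonzero exactly when $p\le n+1$, and the $\delta(\bb_{n,m})$ exactly when $p\le0$. The image of $\kappa_Z$ is spanned by the corresponding $\eta_{\mathbf x}$, and is all of $F^p$ by Lemma \ref{basis}.

In general, take a proper nonzero submodule $Z'$ with quotient $Z''$, both with the induced filtrations. Then $\cE(Z')\to\cE(Z)\to\cE(Z'')$ is exact. Also $\cD(Z)\to\cD(Z'')$ is surjective, because the projections onto the highest or lowest weight vectors of a given weight are polynomials in $Y$ and $LR$, and so preserve $F$. Given a class in $\cE(Z)$, induction on the dimension lets us subtract an element of $\im\kappa_Z$ so that it comes from $\cE(Z')=\im\kappa_{Z'}$. This proves the claim.

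Now take an extension of $\Pbar(V'')$ by $\Pbar(V')$, and put $Z=\Hom(V'',V')$. Its class is $\kappa_Z(\delta)$ for some $\delta$. So it is $\Pbar(V)$, where $V$ is the pushout of $Z_\delta\otimes V''$ along $Z\otimes V''\to V'$. The proposition follows by induction on the rank.
\end{proof}

\subsection{Highest weight residues}
The next lemma locates the Eisenstein generators in the weight filtration.

\begin{lemma}\label{slice}
Let $\mathfrak q=\sltwo\ltimes\mathfrak n$ be a finite dimensional Lie algebra with a finite Lie algebra filtration $W$, such that $W_0=\mathfrak q$ and $W_{-1}=\mathfrak n$. Let $\nu=L+\sum_{n\ge0}x_n$, where $x_n\in\mathfrak n$ is a highest weight vector of weight $n$. Suppose that $\ad\nu$ has a relative weight filtration $M$, that $\nu\in M_{-2}$, and that $M$ is split by a semisimple derivation $\theta$ that preserves $W$. Then $x_n\in W_{-n-2}$ for all $n$.
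\end{lemma}

\begin{proof}
By Mostow's theorem \cite{mostow}, $\theta$ preserves a Levi subalgebra. This is $\Ad(u)\sltwo$ for some $u\in\exp\mathfrak n$. Put $\theta_0=\Ad(u)^{-1}\theta\Ad(u)$, which splits $M^0=\Ad(u)^{-1}M$. On $\Gr^W_j$, the element $u$ acts trivially and $\nu$ acts as $L$. So $\theta_0$ splits the monodromy filtration of $L$ there, centered at $j$. In particular, the restriction of $\theta_0$ to $\sltwo$ is $\ad Y'$ with $Y'\in Y+\C L$.

The derivation $\theta'=\theta_0-\ad Y'$ is semisimple and commutes with $\sltwo$. On $\Gr_j^W$, the gradings $\theta_0$ and $\ad Y'+j$ commute and split the same filtration, so they are equal. Thus $\theta'$ splits $W$. We now grade $\mathfrak q$ by $\theta'+\ad Y$. This grading is conjugate to $\theta_0$ under $\exp(\C L)$, which preserves $M^0$. So it also splits $M^0$.

Write $u=\exp(z)u_0$, where $z\in\mathfrak n$ has only positive degrees and $u_0\in\exp(M^0_0\mathfrak n)$. Then $M=\Ad(\exp z)M^0$. So $\nu=\Ad(\exp z)\nu'$, with $\nu'\in M^0_{-2}$ and $\nu'\equiv L$ modulo $\mathfrak n$. Suppose that $z\in W_{-j}$, where $j\ge1$. Then
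$$
\nu\equiv\nu'-[L,z]\mod W_{-j-1}.
$$
Compare the parts of degree greater than $-2$. On the right we get $-[L,z]$, and on the left an element of $\ker R$. Since $\ker R\cap\im L=0$, we have $[L,z]\equiv0$. The eigenvalues of $\theta'$ on $\mathfrak n$ are negative, so $z$ has only positive $Y$-eigenvalues, and $L$ is injective on such vectors. Hence $z\in W_{-j-1}$.

It follows that $z=0$ and $\nu\in M^0_{-2}$. The component of $\nu$ with $Y$-eigenvalue $n$ is $x_n$, and it therefore lies in $W_{-n-2}$.
\end{proof}

\subsection{The splitting}

\begin{theorem}\label{filtrations}
The isomorphism $\Theta$ carries the filtrations $F$, $W$, $M$ of Hain's limit mixed Hodge structure on $\g^\rel_{\vv}$ to the filtrations (\ref{table}) of $\g$. The Hodge and weight subbundles of Hain's variation are the subbundles of $\Pbar(\g)$ defined by $F^\bullet\g$ and $W_\bullet\g$.
\end{theorem}

\begin{proof}
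Use $\Theta$ to identify Hain's variation with $P(\g)$, and write $\tilde F$, $\tilde W$, $\tilde M$ for its filtrations. We have $\g=\varprojlim\g_\alpha$, where the $\g_\alpha$ are finite dimensional quotients that surject onto $\sltwo$ and the $P(\g_\alpha)$ are admissible.

\emph{Step 1.} At any cusp, if $\ad x\in\tilde F^p\End(\g_\alpha)$ for all $\alpha$, then $x\in\tilde F^p\g$. The same holds for $\tilde M$. Indeed, $\ad$ is a morphism of mixed Hodge structures, hence strict. So the image of $x$ in each $\g_{\alpha'}$ lies in $\tilde F^p$ modulo the center. The inverse limit of these centers is the center of $\g$, which is zero because $\uu$ is free and nonabelian. The centers are finite dimensional, so for each $\alpha$ there is an $\alpha'$ such that the center of $\g_{\alpha'}$ maps to zero in $\g_\alpha$. The assertion follows.

\emph{Step 2.} By Proposition \ref{good}, $(\Pbar(\g_\alpha),\tilde F)$ is isomorphic to $\Pbar(V)$ for a filtered module $V$. By Theorem \ref{comparison}, the isomorphism comes from an isomorphism of $\cG$-modules $\g_\alpha\cong V$. Taking fibers at $\xi=0$, we see that $\g_\alpha$ with the limit filtration $\tilde F$ is a filtered module, and that this filtration defines the Hodge subbundles. Step 1 now gives $F^p\g\subset\tilde F^p\g$.

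\emph{Step 3.} The $\tilde W_j$ are flat subbundles, so they come from ideals $\tilde W_j\g$. At each cusp, the adjoint action of the residue is a multiple of the logarithm of monodromy. By Step 1 the residue lies in $\tilde M_{-2}$. Deligne's splitting of the limit mixed Hodge structure is functorial and compatible with tensor products. It therefore gives a derivation of $\g_\alpha$ that splits $\tilde M$ and preserves $\tilde W$.

So Lemma \ref{slice} applies at every cusp. At $\infty$ it gives $\be_{n,0}\in\tilde W_{-n-2}$. At $\cc\neq\infty$ it gives $\be'_n(\cc)\in\tilde W_{-n-2}$, and these vectors span the same space as the $\be_{n,j}$ with $j\ge1$. The other generators lie in $\uu=\tilde W_{-1}$. Hence $W_j\g\subset\tilde W_j\g$.

\emph{Step 4.} By Theorem \ref{hain} and Lemma \ref{basis}, $F$ and $\tilde F$ induce the same filtration on $\sltwo$ and on $H_1(\uu)$, and so do $W$ and $\tilde W$. The bracket maps the completed $r$th tensor power of $H_1(\uu)$ onto the $r$th graded piece of the lower central series. This map is strict for $F$ and $W$ by construction, and for $\tilde F$ and $\tilde W$ by Hodge theory. So the filtrations agree on each graded piece. They consist of closed subspaces, and $F\subset\tilde F$ and $W\subset\tilde W$. Successive approximation gives $F=\tilde F$ and $W=\tilde W$.

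\emph{Step 5.} By Theorem \ref{residue}, $\ad N$ lowers $M$ by $2$. It acts as $L$ on $\Gr^W_j$, where $M$ is split by $Y+j$. So the image of $M$ in each $\g_\alpha$ is a relative weight filtration. By uniqueness, $M=\tilde M$.
\end{proof}

\part{Applications to Multiple Modular Values}\label{periods}

\section{A Generating Series}

The group $\Gamma$ is Zariski dense in $\cG^\rel$. By Theorem \ref{comparison}, the periods of $\mathcal O(\cG^\rel)$ at $\vv$ are therefore spanned by the values at the points $\rho(\gamma)$ of the functions on $\cG$ defined over $\kk$. For every $\Gamma$, formula (\ref{rho}) expresses them by convergent series, and $\rho(T^h)=e^{2\pi ihN}$ is given by Theorem \ref{residue}. We spell this out in level one, where $\kk=\Q$, only even $n$ occur, and $\Sigma_n=\{1,\dots,\dim S_{n+2}(\Gamma)\}$.

\begin{corollary}\label{mmv}
Let $\Gamma=\SL_2(\Z)$. Let $G\in\cU(\C)$ be the value at $q=e^{-2\pi}$ of the series $g\Psi$, whose coefficients are rational and are determined by (\ref{rec}) and (\ref{Psi}). Put
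$$
\Phi=e^{-2\pi N}\,G^{-1}\begin{pmatrix}i&1/2\pi i\\0&-i\end{pmatrix}G\,e^{2\pi N}\in\cG(\C).
$$
The $\Q$-algebra of multiple modular values is generated by $(2\pi i)^{\pm1}$ and the coefficients of the component of $\Phi$ in $\cU$. Moreover
$$
\Phi^2=\big(\Phi\,e^{2\pi iN}\big)^3=-1,\qquad N=L+\sum_{n>0}\be_{n,0}+\sum_{n,m}[\ba_{n,m},\bb_{n,m}]_0 .
$$
\end{corollary}

\begin{proof}
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Formula (\ref{rho}) at $\tau=i$ gives $\rho(S)=\Phi$, and $\rho(T)=e^{2\pi iN}$. The matrices $S$ and $T$ generate $\Gamma$ and satisfy $S^2=(ST)^3=-1$. The element $-1\in\SL_2$ is central in $\cG$, so $\rho(-1)=-1$. Up to sign, the nonzero entries of the image of $\Phi$ in $\SL_2$ are $(2\pi i)^{\pm1}$.
\end{proof}

Thus every word in the generators, holomorphic or not, indexes a well-defined multiple modular value. The two relations contain no undetermined constants.

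\section{Computations in Level One}

In this section, $\Gamma=\SL_2(\Z)$. We write $E_k$ for the Eisenstein series with constant term $1$, and $\Delta'=\varphi_{10,-1}=q^{-1}+O(q^2)$ for the weakly holomorphic form of weight $12$ used in \cite{brown-hain,brown:real}.

\begin{proposition}\label{integral}
Expand $w$, $f$ and $g(t)$ in words in the generators $L^l\ba_{n,m}$, $K^l\bb_{n,m}$ and $L^l\be_{n,0}$. The coefficient of a word of modular degree $d$ lies in $\Z[1/d!]((q))[t]$.
\end{proposition}

\begin{proof}
The operators $L$, $R$, $Y$ preserve the $\Z[1/d!]$-span of the words of modular degree $d$. The modules $S^nH$ that occur in this degree have $n$ even and $n\le d-2$. On the vectors of weight $\mu$ in $S^nH$, the operator $LR$ acts by $\frac{n-\mu}2\cdot\frac{n+\mu+2}2$. The nonzero eigenvalues, and the differences $\frac{n-n'}2\cdot\frac{n+n'+2}2$ of distinct ones, are units of $\Z[1/d!]$. So $\Pi^+$ preserves the span. So does $K$, which equals $R(LR)^{-1}$ on $\im L$.

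The forms $\varphi_{n,m}$ have integer coefficients \cite{dj}. By induction, $w^{(r)}$ and $g^{(r)}$ have degree at most $r$ in $t$, and $f^{(r)}$ has degree at most $r-1$. So the integrations divide only by integers up to $r+1\le d$. The result follows from (\ref{rec}) and $\partial_tg=gf$.
\end{proof}

\begin{example}{\bf The first correction term.}
Write $\be=\be_{2,0}$, $\ba=\ba_{10,1}$, $\bb=\bb_{10,1}$ and $\bb^+=K^{10}\bb$. The part of $[w,f]$ that is bilinear in the copies of $\be$ and $\bb$ is $q^{-1}E_4\sum_l[\be,K^l\bb]$. Its component in $S^{12}H$ is found by multiplying polynomials in $\T$ and $\A$. By (\ref{rec}), the coefficient of $[\be,\bb^+]$ in $\partial_tw_{12}$ is
$$
\sum_{l=0}^{10}\frac{(l+1)(l+2)}{132}(-D)^{10-l}(q^{-1}E_4)=\frac{13}3q^{-1}+240+O(q).
$$
There are no cusp forms of weight $14$. So, with $j=E_4^3/\Delta$,
$$
w(0)=E_4\,\be+\dots+\Delta\,\ba+\Delta'\,\bb^++\dots+E_{14}\Big(2880-\frac{13}3j\Big)[\be,\bb^+]+\cdots.
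$$
\end{example}

\begin{example}{\bf The quasi-periods of $\Delta$.}
Luo computes these from a \v Cech cocycle $\widetilde\omega_{1,1}=(\omega^{(0)},\omega^{(1)};\sigma)$, where $\omega^{(1)}-\omega^{(0)}=\nabla_0\sigma$, on the cover of $\Mbar_{1,1}$ by $\{E_4\ne0\}$ and $\{E_6\ne0\}$. He finds numerically a relation with the quasi-periods of \cite{brown:real}, and asks for a cohomological derivation \cite[\S7]{luo}. The operator $B$ gives one. In our frame,
$$
\omega^{(0)}=\frac{864}{E_4^2}\Big(\A+\frac{E_2}{12}\T\Big)^{10}\frac{dq}q,\qquad
\sigma=-\frac{2592}{E_4E_6}\Big(\A+\frac{E_2}{12}\T\Big)^{10}.
$$

For a form $\eta\,dq/q$, there is a unique section $s$ of $F^1$ such that $\eta-(D+L)s$ lies in $F^{10}$. It is $s=KB\eta$, and the difference is $\Pi^+B\eta$. In this way $\omega^{(i)}$ is cohomologous on its chart to $\psi_i\,\T^{10}dq/(10!\,q)$, with $\psi_i$ modular of weight $12$. We find
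$$
\psi_0=864\sum_{l=0}^{10}\frac{10!}{(10-l)!\,12^l}(-D)^{10-l}\frac{E_2^l}{E_4^2}=\frac{175}{3456}-\frac{5186725}{24}q+O(q^2).
$$
The coefficient of $\A^{10}$ in $\sigma$ is $\lambda_1-\lambda_0$, where
$$
\lambda_0=-\frac{3E_6}{2E_4\Delta}=-\frac32\big(q^{-1}-720+142236q+\cdots\big),\qquad \lambda_1=-\frac{3E_4^2}{2E_6\Delta}.
$$
So $\psi_1-\psi_0=D^{11}(\lambda_1-\lambda_0)$. The forms $\psi_i-D^{11}\lambda_i$ therefore glue to a weakly holomorphic form, which represents $10!\,[\widetilde\omega_{1,1}]$. Its expansion is $-\frac32q^{-1}+\frac{175}{3456}-\frac{66229}{24}q+O(q^2)$. Since $E_{12}=1+\frac{65520}{691}q+\cdots$, Lemma \ref{ML} gives
$$
10!\,[\widetilde\omega_{1,1}]=-\frac32[\Delta']-\Big(4\cdot691+\frac{237}{691}\Big)[\Delta]+\frac{175}{3456}[E_{12}].
$$
The two cuspidal coefficients are the ones that Luo observed.
\end{example}

\begin{thebibliography}{99}

\bibitem{beacom} J.~Beacom, \emph{Computation of the unipotent Albanese map on elliptic and hyperelliptic curves}, arXiv:1711.03932.

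\bibitem{brown:mmm} F.~Brown, \emph{Multiple modular values and the relative completion of the fundamental group of $\mathcal M_{1,1}$}, arXiv:1407.5167.

\bibitem{brown:real} F.~Brown, \emph{A class of non-holomorphic modular forms III}, Res. Math. Sci. 5 (2018).

\bibitem{brown:di} F.~Brown, \emph{From the Deligne--Ihara conjecture to multiple modular values}, arXiv:1904.00179.

\bibitem{brown-hain} F.~Brown and R.~Hain, \emph{Algebraic de Rham theory for weakly holomorphic modular forms of level one}, Algebra Number Theory 12 (2018).

\bibitem{cee} D.~Calaque, B.~Enriquez and P.~Etingof, \emph{Universal KZB equations I: the elliptic case}, arXiv:math/0702670.

\bibitem{chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).

\bibitem{cz} D.~Corwin and S.~Zehavi, \emph{The unipotent Chabauty--Kim--Kantor method for relative completions}, arXiv:2411.18846.

\bibitem{deligne} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

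\bibitem{dhs} E.~D'Hoker, M.~Hidding and O.~Schlotterer, \emph{Constructing polylogarithms on higher-genus Riemann surfaces}, arXiv:2306.08644.

\bibitem{ds} V.~Drinfeld and V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. 30 (1985).

\bibitem{dj} W.~Duke and P.~Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. 4 (2008).

\bibitem{enriquez} B.~Enriquez, \emph{Flat connections on configuration spaces and braid groups of surfaces}, Adv. Math. 252 (2014).

\bibitem{hadian} M.~Hadian, \emph{Motivic fundamental groups and integral points}, Duke Math. J. 160 (2011).

\bibitem{rc} R.~Hain, \emph{The Hodge de Rham theory of relative Malcev completion}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem{hdr} R.~Hain, \emph{The Hodge--de Rham theory of modular groups}, in Recent Advances in Hodge Theory, Cambridge Univ. Press, 2016; arXiv:1403.6443.

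\bibitem{hinich} V.~Hinich, \emph{Descent of Deligne groupoids}, Internat. Math. Res. Notices (1997).

\bibitem{jacobsen} E.~Jacobsen, \emph{Malcev completions, Hodge theory, and motives}, arXiv:2205.13073.

\bibitem{kantor} N.~Kantor, \emph{The Chabauty--Kim method for relative completions}, arXiv:2006.10725.

\bibitem{katz} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973.

\bibitem{luo} M.~Luo, \emph{Algebraic de Rham theory for the relative completion of $\SL_2(\Z)$}, arXiv:1804.06977.

\bibitem{manin} Yu.~Manin, \emph{Iterated integrals of modular forms and noncommutative modular symbols}, in Progr. Math. 253, Birkh\"auser, 2006.

\bibitem{matthes} N.~Matthes, \emph{Iterated primitives of meromorphic quasimodular forms for $\SL_2(\Z)$}, arXiv:2101.11491.

\bibitem{mostow} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).

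\bibitem{rendell} I.~Rendell, \emph{Quadratic Chabauty for Atkin--Lehner quotients of modular curves via weakly holomorphic modular forms: Hodge filtrations}, arXiv:2509.02291.

\bibitem{schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{scholl} A.~Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. 79 (1985).

\bibitem{sz} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985).

\bibitem{zucker} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}

\end{document}
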